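# The generalized Hartman–Watson density from the Gaussian heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demni computed the density of the generalized Hartman–Watson law for the $2\times2$ Laguerre process. We prove his theorem directly from the definition of the process. We average the Gaussian heat kernel over $SU(2)$ and integrate the result along a contour. The proof needs no processes of non-integer dimension, no change of measure, no special functions of matrix argument and no product formulas for Bessel functions. It also gives the density as a single integral. A separate short argument proves Demni's companion formula for the time at which the determinant vanishes.

## 1. The theorem and its history

Let $\mathcal P$ be the set of positive definite Hermitian $2\times2$ matrices. Identify $\mathbb C^{2\times2}$ with $\mathbb R^8$, with norm $|M|^2=\operatorname{tr}M^*M$. For $x\in\mathcal P$, let $Z_t$ be a standard Brownian motion in this space, started at $\sqrt x$. Put
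$$X_t=Z_t^*Z_t,\qquad A_t=\int_0^t\operatorname{tr}(X_s^{-1})\,ds .$$
Then $X$ is the Laguerre process of size 2 and dimension 2. It stays in $\mathcal P$, because $\det Z$ is a conformal local martingale, hence a time-changed planar Brownian motion, and so never hits $0$ [RY, Ch. V].

The *generalized Hartman–Watson law* is the law of $A_t$ given $X_t=y$. For $t>0$ and $x,y\in\mathcal P$, let $\lambda_1\ge\lambda_2>0$ be the square roots of the eigenvalues of $xy/t^2$. Set
$$p=\lambda_1-\lambda_2,\qquad c=2\sqrt{\lambda_1\lambda_2},\qquad \rho(z)=\frac{\sinh\big(p\sqrt{1-z^2}\big)}{p},\qquad D=\int_0^1\rho(z)I_0(cz)\,dz,$$
with $\rho(z)=\sqrt{1-z^2}$ if $p=0$. Here $I_n$ is the modified Bessel function. Finally, let
$$\Phi(q)=\sum_{k\ge0}\frac{(q/4)^k}{k!\,(k+1)!}=\frac{2I_1(\sqrt q)}{\sqrt q}.$$

**Theorem 1.** *For all $t>0$ and $x,y\in\mathcal P$, the law of $A_t$ given $X_t=y$ has the density*
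$$f(v)=\frac{\sqrt{\lambda_1\lambda_2}\;e^{2\pi^2/v}}{\pi D\sqrt{2\pi v}}\int_0^1\!\!\int_0^\infty z\rho(z)\,e^{-cz\cosh s}\,e^{-2s^2/v}\sinh s\,\sin\frac{4\pi s}{v}\,ds\,dz \tag{1}$$
*on $v>0$. Equivalently,*
$$f(v)=\frac{\lambda_1\lambda_2\,e^{\pi^2/(2v)}}{2D\sqrt{2\pi v}}\int_0^\infty\Phi'\big(\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2\cosh s\big)\,e^{-s^2/(2v)}\sinh s\,\sin\frac{\pi s}{v}\,ds. \tag{2}$$

Formula (1) is Proposition 8 of Demni [D1], the main result of that paper. It covers both of his cases, $\lambda_1>\lambda_2$ and $\lambda_1=\lambda_2$. Section 3 matches it with the printed formulas and corrects a sign in the second one.

### Previous work

The density for matrices of size 1 is due to Yor [Y]; see Hariya [H] for other forms of it. Donati-Martin, Doumerc, Matsumoto and Yor [DDMY] introduced the matrix law for real Wishart processes and found its Laplace transform. Leung [L] extended that transform to more general Wishart processes by the same change of measure.

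The only proof of (1) that I know is Demni's. It uses, in order:

1. Laguerre processes of non-integer dimension, and the Girsanov relation between different dimensions;
2. their transition densities, which are hypergeometric functions of matrix argument, identified through the Laplace transform of a series of zonal polynomials;
3. the Gross–Richards determinant formula for such functions [GR];
4. two tabulated integral formulas for products of Bessel functions;
5. Yor's inversion of the Laplace transform $\nu\mapsto I_\nu(r)$.

### What is new

The proof below removes items 1–4, and treats distinct and equal eigenvalues together. Its tools are Itô's formula, Cauchy's theorem and the Laplace transform of a Brownian first-passage time. No result of [D1] is used. I have not seen formula (2) elsewhere.

The idea is as follows. The joint density of $X_t$ and the angle $\arg\det Z_t$ is an average of a Gaussian over a 3-sphere. It is therefore an explicit entire function of the angle. The angle diffuses with clock $A_t$, so a contour integral in the angle gives the Laplace transform of $A_t$.

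The ingredients are classical. The contour method goes back to Sommerfeld [S] and Carslaw [C]; in size 1 it yields Schläfli's integral for $I_\nu$. The link between the Hartman–Watson law and winding is in [Y], and matrix windings are discussed in [BDW, §2.3]. The $SU(2)$ average is the one-link integral of lattice gauge theory. The inversion in Step 4 is Yor's device, which we prove in full.

## 2. Proof of Theorem 1

Let $\xi$ be uniform on the unit sphere of $\mathbb R^4$. Then $(\xi_1,\xi_2)$ is uniform on the unit disc, and expanding in powers of $q$ gives $\Phi(q)=\mathbb E\cosh(\xi_1\sqrt q)$. By rotation invariance,
$$\mathbb E\,e^{\langle a,\xi\rangle}=\Phi(|a|^2),\qquad a\in\mathbb R^4. \tag{3}$$
Also $\cosh\sqrt q=\cos\sqrt{-q}$ for $q<0$. Hence, for each $q_0\ge0$,
$$|\Phi|\le\Phi(q_0)\ \text{ on }(-\infty,q_0],\quad\text{and }\Phi',\Phi''\text{ are bounded there.} \tag{4}$$

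For $w\in\mathbb C$ define
$$G(w)=\Phi\big(\lambda_1^2+\lambda_2^2+2\lambda_1\lambda_2\cosh w\big),\qquad h_t(x,y,w)=(2\pi t)^{-4}e^{-\operatorname{tr}(x+y)/(2t)}\,G(w).$$
These functions are even and entire in $w$. They are smooth in $(t,x,y)$, since $\lambda_1^2+\lambda_2^2=\operatorname{tr}(xy)/t^2$ and $\lambda_1\lambda_2=\sqrt{\det(xy)}/t^2$.

### Step 1. Averaging the heat kernel

A Haar element of $SU(2)$ is $V=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}$, with $(a,b)$ uniform on the unit sphere of $\mathbb C^2$. For any matrix $M$,
$$\operatorname{Re}\operatorname{tr}(VM)=\operatorname{Re}\big[a(M_{11}+\overline{M_{22}})+b(M_{21}-\overline{M_{12}})\big].$$
So (3) gives
$$\int_{SU(2)}e^{\operatorname{Re}\operatorname{tr}(VM)}\,dV=\Phi\big(|M|^2+2\operatorname{Re}\det M\big).$$
Let $\gamma_t(W)=(2\pi t)^{-4}e^{-|W|^2/(2t)}$ be the heat kernel. Let $Z$ be an invertible matrix, $\theta=\arg\det Z$, and $\alpha\in\mathbb R$. Taking $M=e^{i\alpha/2}\sqrt y\,Z^*/t$, we obtain
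$$\int_{SU(2)}\gamma_t\big(Z-e^{i\alpha/2}V\sqrt y\big)\,dV=h_t\big(Z^*Z,\,y,\,i(\alpha-\theta)\big). \tag{5}$$

Let $\mu$ be the image of Lebesgue measure under $W\mapsto W^*W$. It is locally finite and has full support in $\mathcal P$. By unitary invariance, Lebesgue measure in the polar coordinates $W=U\sqrt y$ is $dU\,\mu(dy)$, where $dU$ is the Haar probability measure on $U(2)$. Under $dU$ we may write $U=e^{i\alpha/2}V$, with $\alpha$ uniform on $(-\pi,\pi]$ and $V$ an independent Haar element of $SU(2)$.

Let $\Theta_t\in(-\pi,\pi]$ be the principal argument of $\det Z_t$. Then (5), with $Z=\sqrt x$, says that
$$\mathbb P_x(X_t\in dy,\ \Theta_t\in d\alpha)=h_t(x,y,i\alpha)\,\mu(dy)\,\frac{d\alpha}{2\pi}. \tag{6}$$

### Step 2. The equation for $h$

The Laplacian commutes with $Z\mapsto UZ$ for unitary $U$. So we can define an operator $\mathcal L$ on $\mathcal P$ by
$$\tfrac12\Delta\,[F(Z^*Z)]=(\mathcal LF)(Z^*Z).$$
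This is the generator of $X$. We do not need its coefficients.

Locally $\theta=\operatorname{Im}\log\det Z$ is harmonic, and its gradient is $H=i(Z^*)^{-1}$. We have $|H|^2=\operatorname{tr}((Z^*Z)^{-1})$. The derivative of $Z^*Z$ in the direction $H$ is $Z^*H+H^*Z=0$. Therefore the chain rule produces no mixed terms, and with $x=Z^*Z$,
$$\tfrac12\Delta\,[F(Z^*Z,\theta)]=\mathcal LF+\tfrac12\operatorname{tr}(x^{-1})\,\partial_\theta^2F .$$
The left side of (5) solves the heat equation in $(t,Z)$. Hence
$$\partial_th=\mathcal Lh-\tfrac12\operatorname{tr}(x^{-1})\,\partial_w^2h \tag{7}$$
for imaginary $w$, with $\mathcal L$ acting on $x$. Both sides are entire in $w$, so (7) holds for all $w$.

### Step 3. The Laplace transform of $A_t$

Let $C$ be the contour that runs in straight lines from $\infty-i\pi$ to $-i\pi$, then to $i\pi$, then to $\infty+i\pi$. Fix $\nu>2$ and a continuous function $\varphi$ with compact support in $\mathcal P$. Put
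$$\psi(t,x)=\int_{\mathcal P}\varphi(y)\left[\frac1{2\pi i}\int_Ch_t(x,y,w)\,e^{-\nu w}\,dw\right]\mu(dy).$$

On $C$, $\cosh w$ is real and at most $1$. By (4), $h$ and its derivatives of order at most 2 are $O(e^{2\operatorname{Re}w})$ on $C$, locally uniformly in $(t,x,y)$. We may thus differentiate under the integrals, apply (7), and integrate by parts twice in $w$. This gives
$$\partial_t\psi=\mathcal L\psi-\tfrac12\nu^2\operatorname{tr}(x^{-1})\,\psi. \tag{8}$$

We claim that $\psi$ is bounded, and that $\psi(t,x)\to\varphi(x_0)$ as $(t,x)\to(0,x_0)$ with $x_0\in\mathcal P$. Consider the parts of $C$ separately.

* By (6), the vertical segment contributes $\mathbb E_x[\varphi(X_t)e^{-i\nu\Theta_t}]$. This is bounded. It tends to $\varphi(x_0)$, because $Z_t\to\sqrt{x_0}$ in probability and $\det\sqrt{x_0}>0$.

* On the two rays the argument of $\Phi$ is at most $p^2$, its value at $w=i\pi$. So $|h|\le h_t(x,y,i\pi)$ there, by (4). By (5), this bound is an average of $\gamma_t(\sqrt x-iV\sqrt y)$. For $y\in\operatorname{supp}\varphi$, the matrices $iV\sqrt y$ form a compact set on which the determinant is negative. This set is at some distance $d>0$ from the closed set $\{W:\det W\in[0,\infty)\}$, which contains $\sqrt x$. So the rays contribute $O(t^{-4}e^{-d^2/(2t)})$, uniformly in $x$ and $t>0$.

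This proves the claim. By (8) and Itô's formula, $e^{-\nu^2A_s/2}\psi(t-s,X_s)$ is then a bounded martingale on $0\le s<t$. Letting $s\uparrow t$ gives
$$\psi(t,x)=\mathbb E_x\big[e^{-\nu^2A_t/2}\varphi(X_t)\big].$$
Since $\varphi$ is arbitrary and (6) gives the law of $X_t$, we conclude that
$$\mathbb E_x\big[e^{-\nu^2A_t/2}\,\big|\,X_t=y\big]=\frac1{2\pi iN}\int_CG(w)e^{-\nu w}\,dw,\qquad N=\frac1{2\pi}\int_{-\pi}^{\pi}G(i\alpha)\,d\alpha, \tag{9}$$
for $\mu$-almost every $y$.

Both sides of (9) are continuous in $y$, so it holds for every $y$. To see this for the left side, note that conditioning on $X_t=y$ mixes the Brownian bridges from $\sqrt x$ to $U\sqrt y$, with weight proportional to $\gamma_t(\sqrt x-U\sqrt y)\,dU$. Each such bridge almost surely stays invertible, since each half of it, read from its endpoint, is absolutely continuous with respect to Brownian motion. Moving the endpoint adds a linear function to the path. Continuity now follows by dominated convergence.

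### Step 4. Inversion

Let $\ell(w,v)=w(2\pi v^3)^{-1/2}e^{-w^2/(2v)}$. For $w>0$ this is the density of the Brownian passage time to level $w$, and
$$e^{-\nu w}=\int_0^\infty e^{-\nu^2v/2}\,\ell(w,v)\,dv. \tag{10}$$
By analytic continuation, (10) holds for $|\arg w|<\pi/4$. In that sector $|\ell(w,v)|=(|w|/\sigma)\,\ell(\sigma,v)$, where $\sigma=\sqrt{\operatorname{Re}(w^2)}$.

By Cauchy's theorem we may replace $C$ in (9) by its translate $C+2\pi$. On the translate, $G$ is bounded, $|\arg w|<\pi/4$ and $\sigma\ge|w|/2$. Hence
$$\int_0^\infty e^{-\nu^2v/2}|\ell(w,v)|\,dv\le2e^{-\nu|w|/2}.$$
So we may insert (10) in (9) and apply Fubini's theorem. A Laplace transform is determined by its values on a half-line. The conditional law therefore has the density $(2\pi iN)^{-1}\int_{C+2\pi}G(w)\ell(w,v)\,dw$. Moving the contour back to $C$ and integrating by parts, we get
$$f(v)=\frac1{2\pi iN\sqrt{2\pi v}}\int_CG'(w)\,e^{-w^2/(2v)}\,dw. \tag{11}$$

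### Step 5. The two real forms

We have $G(w)=\Phi\big(c^2\cosh^2(w/2)+p^2\big)$. Apply (3) and integrate out $\xi_2$ over the disc:
$$G(w)=\mathbb E\,e^{c\xi_1\cosh(w/2)+p\xi_2}=\frac2\pi\int_{-1}^1\rho(z)\,e^{cz\cosh(w/2)}\,dz. \tag{12}$$
This holds for real $w$, hence for all $w$. Pairing $z$ with $-z$ and using $I_0(r)=\frac1{2\pi}\int_{-\pi}^\pi\cosh(r\cos\frac\alpha2)\,d\alpha$, we find $N=4D/\pi$.

The integrand in (11) is odd, so the vertical segment contributes nothing. On the rays $w=s\pm i\pi$ we have
$$G'(w)=-2\lambda_1\lambda_2\sinh s\;\Phi'\big(\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2\cosh s\big),\qquad e^{-w^2/(2v)}=e^{(\pi^2-s^2)/(2v)}e^{\mp i\pi s/v}.$$
Subtracting the lower ray from the upper one gives (2).

To obtain (1), insert (12) in (11):
$$f(v)=\frac{c}{8\pi iD\sqrt{2\pi v}}\int_{-1}^1z\rho(z)J(z)\,dz,\qquad J(z)=\int_C\sinh\frac w2\;e^{cz\cosh(w/2)}\,e^{-w^2/(2v)}\,dw.$$
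The real part of $\cosh(w/2)$ has the sign of $\cos(\frac12\operatorname{Im}w)$.

If $z\le0$, then $|e^{cz\cosh(w/2)}|\le1$ in the half-strip enclosed by $C$. The Gaussian factor gives decay at infinity, so $J(z)=0$ by Cauchy's theorem.

If $z>0$, the same bound holds for $\pi\le|\operatorname{Im}w|\le2\pi$. So we may widen $C$ until its rays are $w=2s\pm2\pi i$, $s\ge0$. The vertical segment again contributes nothing, and
$$J(z)=4i\,e^{2\pi^2/v}\int_0^\infty e^{-cz\cosh s}\,e^{-2s^2/v}\sinh s\,\sin\frac{4\pi s}v\,ds .$$
This gives (1). $\qquad\blacksquare$

## 3. Agreement with the printed formulas

Demni takes $t=1$. For $\lambda_1>\lambda_2$, his formula is (1) with $D$ written as
$$\int_0^1\!\!\int_0^1\frac{u\cosh\big(pu\sqrt{1-r^2}\big)}{\sqrt{1-r^2}}\,I_0(cur)\,du\,dr .$$
The substitution $z=ur$ shows that this equals $D$, because
$$\int_z^1\frac{u\cosh\big(p\sqrt{u^2-z^2}\big)}{\sqrt{u^2-z^2}}\,du=\rho(z).$$

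For $\lambda_1=\lambda_2=\lambda$, evaluate the two $z$-integrals term by term, using the beta integral
$$\int_0^1z^n\sqrt{1-z^2}\,dz=\frac\pi4\,\frac{n!}{2^n\,\Gamma(\frac n2+1)\,\Gamma(\frac n2+2)}.$$
This gives $D=\frac\pi4\,{}_1F_2(\frac12;1,2;\lambda^2)$. With $a=2\lambda\cosh s$, it also gives
$$g(s):=\int_0^1z\sqrt{1-z^2}\,e^{-az}\,dz=\frac\pi4\sum_{k\ge0}\frac{(-a/2)^k}{\Gamma(\frac{k+1}2)\,\Gamma(\frac{k+5}2)}=\frac13+\frac\pi2\,\frac{\mathbf L_2(a)-I_2(a)}a .$$
The odd terms form the series of $I_2$. The even terms with $k\ge2$ form the series of the modified Struve function $\mathbf L_2$. Thus (1) becomes
$$f(v)=\frac{4\lambda\,e^{2\pi^2/v}}{\pi^2\sqrt{2\pi v}\;{}_1F_2(\frac12;1,2;\lambda^2)}\int_0^\infty g(s)\,e^{-2s^2/v}\sinh s\,\sin\frac{4\pi s}v\,ds .$$
This is Demni's second formula, except that [D1] prints $\mathbf L_2+I_2$ in $g$. That sign is a misprint: with it, $g$ grows doubly exponentially and the integral diverges.

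## 4. The companion result on the hitting time

The other explicit law in [D1] is its Proposition 9 and Corollary 7. It is derived there from items 1–3 above and repeated use of a contiguous relation. Demni [D2] later recovered the tail of this law through radial Dunkl processes.

Here is a direct proof, independent of Section 2. The function we test is suggested by the Karlin–McGregor formula [KM] and by König and O'Connell's description of the eigenvalues [KO]. Neither result is assumed.

**Theorem 2 (Demni).** *Let $0<\nu<1$, and let $B$ be a standard Brownian motion in $\mathbb C^{2\times2}$. Let $X$ solve*
$$dX=\sqrt X\,dB+dB^*\sqrt X+2(2-\nu)I\,dt,$$
*started at $x\in\mathcal P$ with eigenvalues $x_1\ge x_2$. Let $T_0=\inf\{t:\det X_t=0\}$. Then $1/(2T_0)$ has the density*
$$\frac{(x_1x_2)^\nu u^{2\nu-2}e^{-(x_1+x_2)u}}{\Gamma(\nu)\Gamma(\nu+1)}\cdot\frac{{}_1F_1(2;\nu+1;x_1u)-{}_1F_1(2;\nu+1;x_2u)}{x_1-x_2},\qquad u>0.$$
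*When $x_1=x_2$, the last quotient is read as its limit.*

*Proof.* Put $S=\operatorname{tr}X$ and $\Pi=\det X$. By Itô's formula their drifts are $4(2-\nu)$ and $2(1-\nu)S$, and
$$d\langle S\rangle=4S\,dt,\qquad d\langle S,\Pi\rangle=8\Pi\,dt,\qquad d\langle\Pi\rangle=4S\Pi\,dt.$$
In the coordinates $S=x_1+x_2$ and $\Pi=x_1x_2$, these are exactly the drifts and covariances of the operator
$$\mathcal GF=\frac{(\mathcal B_{x_1}+\mathcal B_{x_2})\big[(x_1-x_2)F\big]}{x_1-x_2},\qquad \mathcal B_a=2a\,\partial_a^2+2(1-\nu)\,\partial_a .$$
So $\mathcal G$ is the generator of $(S,\Pi)$. Define
$$Q(r)=\frac{r^\nu e^{-r}}{\Gamma(\nu)},\qquad P(r)=\int_0^rQ(s)\,\frac{ds}s,\qquad R=(1-\nu+r)P+Q .$$
Differentiation gives
$$rP''=(\nu-1-r)P',\qquad R'=P+P',\qquad rR'-R=(\nu-1)P. \tag{13}$$
It follows that $P(a/(2t))$ and $2tR(a/(2t))$ both solve $\partial_tF=\mathcal B_aF$. Write $r_i=x_i/(2t)$ and $\kappa=Q/P$. Then
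$$\Psi(t,x)=\frac{R(r_1)P(r_2)-R(r_2)P(r_1)}{r_1-r_2}=P(r_1)P(r_2)\left(1+\frac{\kappa(r_1)-\kappa(r_2)}{r_1-r_2}\right)$$
solves $\partial_t\Psi=\mathcal G\Psi$. It is analytic and symmetric in $(x_1,x_2)$, hence analytic in $(S,\Pi)$. So the equation also holds at equal eigenvalues.

From $1/\kappa(r)=\int_0^1s^{\nu-1}e^{r(1-s)}\,ds$ we get $|\kappa'|\le\kappa\le\nu$, and $\kappa(r)\to0$ as $r\to\infty$. Also $P$ increases from $0$ to $1$. Hence $\Psi$ is bounded, tends to $0$ as $r_2\to0$, and tends to $1$ as $r_2\to\infty$.

The bounded local martingale $\Psi(t-s,X_s)$, $s<t\wedge T_0$, therefore tends to $1$ on $\{T_0>t\}$ and to $0$ on $\{T_0<t\}$. So $\mathbb P(T_0>t)=\Psi(t,x)$ whenever $t$ is not an atom of $T_0$. By right-continuity this holds for all $t>0$. In particular $T_0<\infty$ almost surely.

Now differentiate in $u=1/(2t)$. By the last identity in (13), the terms in $P(r_1)P(r_2)$ cancel, leaving
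$$\frac{d\Psi}{du}=\frac{R(x_1u)Q(x_2u)-R(x_2u)Q(x_1u)}{u^2(x_1-x_2)} .$$
Finally, the series $P(r)=e^{-r}\sum_{k\ge0}r^{k+\nu}/\Gamma(k+\nu+1)$ gives
$$R(r)=e^{-r}\sum_{k\ge0}\frac{(k+1)\,r^{k+\nu}}{\Gamma(k+\nu+1)}=\frac{r^\nu e^{-r}}{\Gamma(\nu+1)}\,{}_1F_1(2;\nu+1;r).$$
Substituting this yields the stated density. $\qquad\blacksquare$
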